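\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\kb}{{\bar k}}
\newcommand{\lb}{{\bar\ell}}
\newcommand{\gt}{\tilde g}
\newcommand{\mt}{\tilde m}
\newcommand{\Rt}{\tilde R}
\newcommand{\nablat}{\tilde\nabla}
\newcommand{\Deltat}{\tilde\Delta}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bracket}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the geometric Laplace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

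\begin{document}
\maketitle

\begin{abstract}
For Laplace integrals that concentrate on a graph in a product space, L\'eger and Vialard expressed the first-order term through the Kim--McCann metric and bounded the remainder. We give a short, self-contained proof of their theorem, with the same hypotheses and the same bound. The remainder comes from a single Taylor expansion in the square root of the small parameter. The first-order term is identified pointwise, in coordinates where every curvature term is a linear combination of five numbers. Along the way we correct a sign in the boundary term.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $v$ be a function on $\R^d$ with a unique minimum $v(0)=0$, normalized so that $D^2v(0)$ is the identity. Under suitable smoothness and growth conditions, the Laplace method gives, as $\eps\to0^+$,
\[
\int_{\R^d}\frac{e^{-v(y)/\eps}}{(2\pi\eps)^{d/2}}\,\rho(y)\,dy=\rho(0)+\eps A_1+O(\eps^2),
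\]
where
\begin{equation}\label{eq:classical}
A_1=\frac12\rho_{kk}-\frac12v_{iik}\rho_k
+\rho\Big(\frac18v_{iik}v_{jjk}+\frac1{12}v_{ijk}v_{ijk}-\frac18v_{iijj}\Big).
\end{equation}
Here subscripts are derivatives at $0$ and repeated indices are summed.

L\'eger and Vialard~\cite{LV} found a geometric form of~\eqref{eq:classical} for a phase $u(x,y)\ge0$ that vanishes on a graph $\Sigma\subset X\times Y$, as the duality gap does in optimal transport. It is written with the pseudo-Riemannian metric of Kim and McCann~\cite{KM}.

\begin{theorem*}[Informal]
If $u$ is smooth enough and grows quadratically in $y$ away from $\Sigma$, then
\begin{multline*}
\iint_{X\times Y}\frac{e^{-u/\eps}}{(2\pi\eps)^{d/2}}\,f\,d\mt=\int_\Sigma f\,dm\\
+\eps\int_\Sigma\Big[-\frac18\Deltat f+\frac14\nablat_Hf
+f\Big(\frac3{32}\Rt-\frac18R+\frac1{24}\bracket{h,h}-\frac18\bracket{H,H}\Big)\Big]dm\\
+\eps\int_{\partial\Sigma}\frac14\bracket{\nabla f+K\nabla^N\!f-fKH,\nu}\,d\sigma+O(\eps^2),
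\end{multline*}
with a quantitative bound on the remainder.
\end{theorem*}

The volume $\mt$, the Laplacian $\Deltat$ and the scalar curvature $\Rt$ are those of the Kim--McCann metric, while $m$ and $R$ belong to the metric induced on $\Sigma$. The second fundamental form of $\Sigma$ is $h$, its trace is $H$, and $K(\xi,\eta)=(\xi,-\eta)$. In~\cite{LV} the boundary term is printed with $-K$ in place of $K$. The difference comes from an exchange of $X$ and $Y$, see Remark~\ref{rem:sign}.

The proof in~\cite{LV} is the only one we know. Its analytic half expands the integral as a functional of the phase, estimates five terms separately with the help of a convolution inequality, and then localizes with a cutoff. Its geometric half works in arbitrary coordinates. It rewrites the third and fourth derivatives of $u$ in terms of $h$, substitutes them into the Laplace formula, reassembles covariant derivatives and curvature tensors, and applies the Gauss equation. The authors checked these long tensor identities by computer algebra.

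We keep their first step, which is to integrate in one variable at a time, and replace both halves. For the analysis, we rescale and apply Taylor's formula once, in the variable $\sqrt\eps$. The resulting inequality holds on the whole space and for every $\eps$, so no cutoff is needed. For the geometry, we observe that the coefficients of an asymptotic expansion do not depend on the coordinates used to compute them. At a given point of $\Sigma$ we may therefore remove most of the mixed derivatives of $u$. The curvature terms then involve only five numbers, and the formula is checked by adding five rows of a table.

Both devices have a history. Expanding in $\sqrt\eps$ after rescaling is classical, and Katsevich~\cite{Kat} uses it to obtain quantitative bounds in high dimension. Our coordinates are Taylor polynomials of the cost-exponential coordinates from the regularity theory of optimal transport~\cite{MTW,LTW,FKM}. They are the analogue of Bochner's coordinates~\cite{Boc} in K\"ahler geometry, where a related Laplace integral was expanded in terms of curvature by Engli\v{s}~\cite{Eng}. The leading term for a phase that vanishes on a submanifold goes back to Hwang~\cite{Hwa}. Nenna, Pass, Pegon and Tocquec~\cite{NPPT} recently obtained it under weaker regularity, without treating the term of order $\eps$.

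Section~\ref{sec:geometry} computes the geometric quantities and Section~\ref{sec:main} states and proves the theorem. The analytic estimate is proved independently in Section~\ref{sec:laplace}. Section~\ref{sec:examples} gives two examples concerning the boundary term. No result of~\cite{LV} is used.

\paragraph{Notation.} We write $\partial_i=\partial/\partial x^i$ and $\partial_\ib=\partial/\partial y^i$, and use subscripts for the derivatives of $u$ and $f$. Repeated indices are summed whether or not they carry a bar, so that $f_{k\kb}=\sum_k\partial_k\partial_\kb f$. Greek indices run over both kinds. We parametrize $\Sigma$ by $y$, and a comma denotes differentiation along $\Sigma$ in this parametrization.

\section{The zero set in the Kim--McCann geometry}\label{sec:geometry}

In this section $X,Y\subset\R^d$ are open and $u\ge0$ is a function on $X\times Y$ of class $C^6$ near $\Sigma=\{u=0\}$. We assume that $\Sigma$ is the graph of a $C^3$ diffeomorphism $x\mapsto y(x)$ onto its image, with inverse $y\mapsto x(y)$, and that $(u_{\ib\jb})$ is positive definite on $\Sigma$.

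\subsection{The metric and the second fundamental form}

The Kim--McCann metric $\gt=\bracket{\cdot,\cdot}$, the density $\mt$ and the map $K$ are defined near $\Sigma$ by
\[
\gt_{i\jb}=-\tfrac12u_{i\jb},\quad \gt_{ij}=\gt_{\ib\jb}=0,\qquad
\mt=|\det(u_{i\jb})|,\qquad K(\xi,\eta)=(\xi,-\eta).
\]
The tensors $\gt$, $K$ and the measure $\mt\,dx\,dy$ are invariant under separate changes of coordinates in $X$ and in $Y$. Moreover $\bracket{KU,V}=-\bracket{U,KV}$.

Along $\Sigma$ consider the tangent frame $t_i$ and its image $n_i=Kt_i$,
\[
t_i=x^p_{,i}\,\partial_p+\partial_\ib,\qquad n_i=x^p_{,i}\,\partial_p-\partial_\ib .
\]
Since $u$ is minimal on $\Sigma$, we have $Du=0$ there. Differentiating $u_\jb=0$ along $t_i$ gives
\begin{equation}\label{eq:tangent}
u_{\ib\jb}=-x^p_{,i}\,u_{p\jb}\quad\text{on }\Sigma .
\end{equation}
Hence $(u_{i\jb})$ is invertible and $\gt$ is nondegenerate near $\Sigma$. It also follows that
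\[
g_{ij}:=\bracket{t_i,t_j}=u_{\ib\jb},\qquad \bracket{t_i,n_j}=0,\qquad \bracket{n_i,n_j}=-g_{ij}.
\]
So the induced metric $g$ is Riemannian and the $n_i$ span the normal bundle.

We denote by $\nablat$, $\Deltat$, $\Rt$ the Levi-Civita connection, Laplacian and scalar curvature of $\gt$, and by $m$, $\Div$, $R$ the volume, divergence and scalar curvature of $g$. The tangential and normal parts of the $\gt$-gradient of a function $f$ are $\nabla f$ and $\nabla^N\!f$. The tangential part of $\nablat_{t_i}t_j$ is given by the Levi-Civita connection of $g$~\cite[Chapter~4]{ON}, that is,
\[
\bracket{\nablat_{t_i}t_j,t_k}=\Gamma_{ijk}:=\tfrac12(g_{ik,j}+g_{jk,i}-g_{ij,k}).
\]
Its normal part is the second fundamental form $h(t_i,t_j)$. We set
\[
H=g^{ij}h(t_i,t_j),\qquad \bracket{h,h}=g^{ik}g^{j\ell}\bracket{h(t_i,t_j),h(t_k,t_\ell)}.
\]
The next formula appears in an equivalent form in~\cite[Section~2.3]{LV}.

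\begin{lemma}[Second fundamental form]\label{lem:h}
On $\Sigma$,
\[
h_{ijk}:=\bracket{Kh(t_i,t_j),t_k}=\Gamma_{ijk}+x^p_{,k}\,u_{p\ib\jb}.
\]
\end{lemma}

\begin{proof}
The quantity $\bracket{\nablat_{\partial_\alpha}\partial_\beta,\partial_p}=\frac12(\partial_\alpha\gt_{\beta p}+\partial_\beta\gt_{\alpha p}-\partial_p\gt_{\alpha\beta})$ equals $-\frac12u_{p\ib\jb}$ if $(\alpha,\beta)=(\ib,\jb)$, and vanishes if $\alpha$ or $\beta$ is unbarred. The barred components of $t_j$ are constant and $\bracket{\partial_\ell,\partial_p}=0$, so $\bracket{\nablat_{t_i}t_j,\partial_p}=-\frac12u_{p\ib\jb}$. Since $h_{ijk}=-\bracket{\nablat_{t_i}t_j,n_k}$ and $t_k+n_k=2x^p_{,k}\partial_p$, we get
\[
\Gamma_{ijk}-h_{ijk}=\bracket{\nablat_{t_i}t_j,t_k+n_k}=-x^p_{,k}\,u_{p\ib\jb}.\qedhere
\]
\end{proof}

\subsection{Adapted coordinates}

\begin{lemma}[Adapted coordinates]\label{lem:coordinates}
Given a point of $\Sigma$, there are $C^\infty$ local coordinates on $X$ and on $Y$ in which this point is the origin and, at the origin,
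\begin{equation}\label{eq:adapted}
u_{\ib\jb}=-u_{i\jb}=\delta_{ij},\qquad u_{ij\kb}=u_{i\jb\kb}=u_{i\jb\kb\lb}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Translate the point to the origin. A linear change in $y$ followed by a linear change in $x$ gives the first two equalities. Let $\hat x^j$ and $\hat y^i$ be the Taylor polynomials of degree $3$ at $0$ of $-u_\jb(x,0)$ and $-u_i(0,y)$. The maps $x\mapsto\hat x$ and $y\mapsto\hat y$ fix $0$ and their differentials there are the identity, so they are local coordinates. In these coordinates
\[
\frac{\partial u}{\partial\hat y^j}(\hat x,0)=-\hat x^j+O(|\hat x|^4),\qquad
\frac{\partial u}{\partial\hat x^i}(0,\hat y)=-\hat y^i+O(|\hat y|^4),
\]
which gives the vanishing of the mixed derivatives in~\eqref{eq:adapted}. The Hessian of $u$ at the origin is unchanged because $Du$ vanishes there.
\end{proof}

At the origin of adapted coordinates put $T_{ijk}=u_{\ib\jb\kb}$ and $\tau_k=T_{iik}$. The five numbers that we need are
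\[
q=u_{\ib\ib\jb\jb},\quad a=u_{ij\ib\jb},\quad b=u_{ii\jb\jb},\quad
|T|^2=T_{ijk}T_{ijk},\quad |\tau|^2=\tau_k\tau_k .
\]

\subsection{Formulas at the origin}

We use the coordinate expression of the scalar curvature of a pseudo-Riemannian metric $\gamma$ with Christoffel symbols $\Gamma^p_{ij}$, namely
\begin{equation}\label{eq:scalar}
\gamma^{ik}\gamma^{j\ell}\Big(\gamma_{k\ell,ij}-\gamma_{j\ell,ik}
+\gamma_{ps}\big(\Gamma^p_{ij}\Gamma^s_{k\ell}-\Gamma^p_{ik}\Gamma^s_{j\ell}\big)\Big),
\end{equation}
where commas stand for coordinate derivatives. This is the double trace of the usual formula for the Riemann tensor~\cite[\S92]{LL}. It is positive on round spheres, in agreement with the convention of~\cite{LV}.

\begin{lemma}[Geometric quantities]\label{lem:formulas}
Let $f$ be $C^2$ near $\Sigma$. At the origin of adapted coordinates,
\begin{gather}
\Rt=4a,\qquad \Deltat f=4f_{k\kb},\label{eq:ambient}\\
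R=a-b+\tfrac14|T|^2-\tfrac14|\tau|^2,\label{eq:R}\\
\bracket{h,h}=-\tfrac14|T|^2,\qquad \bracket{H,H}=-\tfrac14|\tau|^2,\label{eq:norms}\\
\nablat_Hf=\tfrac12\tau_k(f_k-f_\kb),\qquad \nablat_{KH}f=\tfrac12\tau_k(f_k+f_\kb),\label{eq:Hf}\\
\Div(KH)=\tfrac12q+a+\tfrac12b-\tfrac12|T|^2-\tfrac14|\tau|^2,\label{eq:divH}\\
\Div(\nabla f+K\nabla^N\!f)=2f_{k\kb}+2f_{\kb\kb}-\tau_kf_\kb .\label{eq:divf}
\end{gather}
\end{lemma}

\begin{proof}
All values are taken at the origin unless stated otherwise.

\emph{The ambient metric.} By~\eqref{eq:adapted}, the first derivatives of $\gt$ vanish, and the nonzero entries of its inverse are $\gt^{i\jb}=\gt^{\jb i}=2\delta_{ij}$. Thus $\Deltat f=4f_{k\kb}$, and~\eqref{eq:scalar} gives
\[
\Rt=8\,\partial_\ib\partial_j\gt_{i\jb}-16\,\partial_i\partial_\ib\gt_{j\jb}=-4a+8a .
\]

\emph{The induced metric.} By~\eqref{eq:tangent}, $x^p_{,i}=\delta_{pi}$, so $t_k=\partial_k+\partial_\kb$ and $n_k=\partial_k-\partial_\kb$. Differentiate $g_{ij}(y)=u_{\ib\jb}(x(y),y)$ twice. Every term containing exactly one $x$-derivative of $u$ vanishes by~\eqref{eq:adapted}, which leaves
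\[
g_{ij}=\delta_{ij},\qquad g_{ij,k}=T_{ijk},\qquad g_{ij,k\ell}=u_{\ib\jb\kb\lb}+u_{k\ell\ib\jb}.
\]
In particular
\begin{equation}\label{eq:traces}
\Gamma_{ijk}=\tfrac12T_{ijk},\qquad g_{ij,ij}=q+a,\qquad g_{ii,jj}=q+b,
\end{equation}
and~\eqref{eq:scalar} gives~\eqref{eq:R}. Also, a tangent field $V$ with $V_k=\bracket{V,t_k}$ has divergence
\begin{equation}\label{eq:div}
\Div V=V_{k,k}-\Gamma_{iik}V_k=V_{k,k}-\tfrac12\tau_kV_k .
\end{equation}

\emph{The second fundamental form.} Lemma~\ref{lem:h} gives $h_{ijk}=\frac12T_{ijk}$. Hence $h(t_i,t_j)=\frac12T_{ijk}n_k$, $H=\frac12\tau_kn_k$ and $KH=\frac12\tau_kt_k$, which proves~\eqref{eq:norms} and~\eqref{eq:Hf}. Differentiating the formula of Lemma~\ref{lem:h} once and using~\eqref{eq:adapted} and~\eqref{eq:traces}, we find
\[
h_{iik,k}=g_{ik,ik}-\tfrac12g_{ii,kk}+u_{kk\ib\ib}=\tfrac12q+a+\tfrac12b .
\]
The field $V=KH$ has $V_k=g^{ij}h_{ijk}$ along $\Sigma$, and $(g^{ij})_{,k}=-T_{ijk}$. So $V_{k,k}=h_{iik,k}-\frac12|T|^2$, and~\eqref{eq:div} gives~\eqref{eq:divH}.

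\emph{The gradient of $f$.} The field $V=\nabla f+K\nabla^N\!f$ has $V_k=t_kf-n_kf=2f_\kb$ all along $\Sigma$. So~\eqref{eq:div} gives~\eqref{eq:divf}.
\end{proof}

\section{The geometric Laplace formula}\label{sec:main}

\subsection{The main result}

The hypotheses are those of~\cite[Assumption~3.1]{LV}. We leave out the smoothness of the boundaries, which matters only for the divergence theorem.

\begin{assumption}\label{ass:main}
The sets $X,Y\subset\R^d$ are open, $u\ge0$ is measurable on $X\times Y$, and there are $\delta,\lambda,M>0$ such that:
\begin{enumerate}
\item[(i)] $\Sigma=\{u=0\}$ is the graph of a map $y\colon X\to Y$ that is a $C^3$ diffeomorphism onto its image;
\item[(ii)] $B_x:=B(y(x),\delta)\subset Y$ for every $x\in X$;
\item[(iii)] on $\Sigma_\delta:=\{(x,y'):x\in X,\ y'\in B_x\}$, the function $u$ is $C^6$ and $|D^ku|\le M$ for $3\le k\le6$;
\item[(iv)] $u(x,y')\ge\frac\lambda2\min(|y'-y(x)|,\delta)^2$ on $X\times Y$.
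\end{enumerate}
\end{assumption}

By (iv), $(u_{\ib\jb})\ge\lambda I$ on $\Sigma$, so Section~\ref{sec:geometry} applies. For $f$ of class $C^2$ near $\Sigma$, define on $\Sigma$
\begin{align*}
\calG f&=-\frac18\Deltat f+\frac14\nablat_Hf
+f\Big(\frac3{32}\Rt-\frac18R+\frac1{24}\bracket{h,h}-\frac18\bracket{H,H}\Big),\\
W_f&=\frac14\big(\nabla f+K\nabla^N\!f-fKH\big),\\
\calL f&=\calG f+\Div W_f .
\end{align*}
The densities $r$ that we integrate are measured by
\[
\|r\|_{L^1_xW^{4,\infty}_y(\Sigma_\delta)}=\int_X\|r(x,\cdot)\|_{W^{4,\infty}(B_x)}\,dx .
\]
An element of $W^{4,\infty}$ of a ball is always identified with its $C^3$ representative, whose third derivatives are Lipschitz.

\begin{theorem}[L\'eger--Vialard]\label{thm:main}
Let Assumption~\ref{ass:main} hold.
\begin{enumerate}
\item[(a)] The value of $\calL f$ at $(x,y(x))$ depends only on the derivatives of order at most $2$ of $f(x,\cdot)$ at $y(x)$. It is therefore defined as soon as $f(x,\cdot)$ is $C^2$ near $y(x)$.
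\item[(b)] Let $r\in L^1_xW^{4,\infty}_y(\Sigma_\delta)\cap L^1(X\times Y)$ and set $f=r/\mt$ near $\Sigma$. Then $f$ and $\calL f$ are integrable on $\Sigma$ and, for every $\eps>0$,
\begin{equation}\label{eq:main}
\iint_{X\times Y}\frac{e^{-u/\eps}}{(2\pi\eps)^{d/2}}\,r\,dx\,dy
=\int_\Sigma f\,dm+\eps\int_\Sigma\calL f\,dm+\eps^2\mathcal R(\eps),
\end{equation}
where
\[
|\mathcal R(\eps)|\le C\big(\|r\|_{L^1_xW^{4,\infty}_y(\Sigma_\delta)}+\|r\|_{L^1(X\times Y)}\big)
\]
and $C$ depends only on $d,\lambda,\delta,M$.
\end{enumerate}
\end{theorem}

The divergence theorem turns the coefficient of $\eps$ into the expression given in the introduction,
\begin{equation}\label{eq:stokes}
\int_\Sigma\calL f\,dm=\int_\Sigma\calG f\,dm+\int_{\partial\Sigma}\bracket{W_f,\nu}\,d\sigma ,
\end{equation}
where $\nu$ is the outer unit normal and $\sigma$ is the boundary measure of $g$.

\begin{remark}[Meaning of the boundary term]\label{rem:boundary}
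The proof in~\cite{LV} also reaches a single integral over $\Sigma$ and applies the divergence theorem as its last step. Since $r$ need not be differentiable in $x$, the two integrals on the right of~\eqref{eq:stokes} need not exist separately, and their sum must then be understood as the left-hand side. When $r$ is $C^2$ near $\Sigma$, identity~\eqref{eq:stokes} holds on every relatively compact subdomain of $\Sigma$ with smooth boundary. By dominated convergence it holds on $\Sigma$, with the right-hand side read as a limit along any exhaustion by such subdomains. It holds literally whenever the divergence theorem applies on $\Sigma$, for example when $\overline\Sigma$ is a compact manifold with boundary to which $g$ extends as a $C^1$ Riemannian metric and $W_f$ as a $C^1$ field.
\end{remark}

\begin{remark}[Sign of the boundary term]\label{rem:sign}
Theorem~3.1 of~\cite{LV} has $\nabla f-K\nabla^N\!f+fKH$ in place of $4W_f$. The proof given there begins by exchanging $X$ and $Y$. This exchange preserves $\gt$ and $\calG$ but turns $K$ into $-K$. So the printed formula is the correct one when the roles of $X$ and $Y$ are exchanged in the hypotheses, and in that form it is Theorem~\ref{thm:main} applied to $(y,x)\mapsto u(x,y)$. With the hypotheses as printed, the sign must be changed, as Section~\ref{sec:sign} shows.
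\end{remark}

\subsection{Proof of the main result}

\paragraph{The operator $\calL$.}
We claim that at the origin of adapted coordinates
\begin{equation}\label{eq:L}
\calL f=\frac12f_{\kb\kb}-\frac12\tau_kf_\kb+f\Big(\frac18|\tau|^2+\frac1{12}|T|^2-\frac18q\Big).
\end{equation}
Write $\Div(fKH)=\nablat_{KH}f+f\Div(KH)$ and apply Lemma~\ref{lem:formulas}. The terms of $\calL f$ that contain derivatives of $f$ are
\[
-\tfrac12f_{k\kb}+\tfrac18\tau_k(f_k-f_\kb)
+\tfrac14\big(2f_{k\kb}+2f_{\kb\kb}-\tau_kf_\kb\big)-\tfrac18\tau_k(f_k+f_\kb),
\]
and they add up to $\frac12f_{\kb\kb}-\frac12\tau_kf_\kb$. The coefficient of $f$ is the sum of the five rows below.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
 & q & a & b & |T|^2 & |\tau|^2\\ \hline
\frac3{32}\Rt & 0 & \frac38 & 0 & 0 & 0\\
-\frac18R & 0 & -\frac18 & \frac18 & -\frac1{32} & \frac1{32}\\
\frac1{24}\bracket{h,h} & 0 & 0 & 0 & -\frac1{96} & 0\\
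-\frac18\bracket{H,H} & 0 & 0 & 0 & 0 & \frac1{32}\\
-\frac14\Div(KH) & -\frac18 & -\frac14 & -\frac18 & \frac18 & \frac1{16}\\ \hline
\text{sum} & -\frac18 & 0 & 0 & \frac1{12} & \frac18
\end{array}
\]
This proves~\eqref{eq:L}. Its right-hand side involves only $f(0,\cdot)$, which proves~(a).

\paragraph{The remainder.}
Let $N(x)=\|r(x,\cdot)\|_{W^{4,\infty}(B_x)}+\|r(x,\cdot)\|_{L^1(Y)}$ and
\[
J_x(\eps)=\int_Y\frac{e^{-u(x,y)/\eps}}{(2\pi\eps)^{d/2}}\,r(x,y)\,dy .
\]
For almost every $x$ we have $N(x)<\infty$. Theorem~\ref{thm:laplace} below, applied in the original coordinates and centered at $y(x)$, then gives numbers $A_0(x),A_1(x)$ such that for all $\eps>0$
\[
|J_x(\eps)-A_0(x)-\eps A_1(x)|\le C\eps^2N(x),\qquad |A_0(x)|+|A_1(x)|\le CN(x),
\]
with $C=C(d,\lambda,\delta,M)$. The functions $A_0$ and $A_1$ are measurable, being the limits of $J_x(\eps)$ and $(J_x(\eps)-A_0(x))/\eps$ as $\eps\to0$. Write $dm=\mu(x)\,dx$. Integrating over $X$ will give~(b) once we show that
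\begin{equation}\label{eq:coefficients}
A_0(x)/\mu(x)=f(x,y(x)),\qquad A_1(x)/\mu(x)=\calL f(x,y(x)).
\end{equation}

\paragraph{The coefficients.}
Fix $x$ with $N(x)<\infty$. By Assumption~\ref{ass:main}(iv), restricting the integral $J_x(\eps)$ to a small neighborhood $U$ of $y(x)$ changes it by an exponentially small amount. Hence $A_0/\mu$ and $A_1/\mu$ are the first two coefficients in the expansion of
\[
\int_U\frac{e^{-u(x,y)/\eps}}{(2\pi\eps)^{d/2}}\,f(x,y)\,\frac{\mt(x,y)\,dy}{\mu(x)} .
\]
The measure $\mt(x,y)\,dy/\mu(x)$ on $U$ does not depend on the coordinates on $X$ and $Y$, because $\mt\,dx\,dy$ and $\mu\,dx$ do not. We may therefore compute this integral in adapted coordinates centered at $(x,y(x))$, taking for $U$ a small ball in these coordinates.

There $\mu(0)=1$, since $g_{ij}=\delta_{ij}$ and $x^p_{,i}=\delta_{pi}$ at the origin. Moreover $\mt(0,y)=1+O(|y|^3)$ by~\eqref{eq:adapted}. So $\rho=f(0,\cdot)\,\mt(0,\cdot)$ has the same derivatives at $0$ as $f(0,\cdot)$ up to order $2$. The change of coordinates is smooth and $v=u(0,\cdot)$ has $D^2v(0)=I$, so Theorem~\ref{thm:laplace} applies to $v$ and $\rho$ on $U$, with constants whose values play no role here. It gives $A_0/\mu=f$ and shows that $A_1/\mu$ is the expression~\eqref{eq:classical}, which is exactly the right-hand side of~\eqref{eq:L}. This proves~\eqref{eq:coefficients} and the theorem.\qed

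\section{Quantitative Laplace method at a single minimum}\label{sec:laplace}

\subsection{Statement of the result}

\begin{theorem}\label{thm:laplace}
Let $Y\subset\R^d$ be an open set containing $B=B(0,\delta)$. Let $v$ be measurable on $Y$, with $v(0)=0$ and $v(y)\ge\frac\lambda2\min(|y|,\delta)^2$. Suppose that on $B$ the function $v$ is $C^6$ and $|D^kv|\le M$ for $3\le k\le6$. Let $\rho\in W^{4,\infty}(B)\cap L^1(Y)$ and $N=\|\rho\|_{W^{4,\infty}(B)}+\|\rho\|_{L^1(Y)}$.

Then there are numbers $A_0,A_1$ with $|A_0|+|A_1|\le CN$ such that, for all $\eps>0$,
\[
\Big|\int_Y\frac{e^{-v/\eps}}{(2\pi\eps)^{d/2}}\,\rho\,dy-A_0-\eps A_1\Big|\le C\eps^2N,
\]
where $C$ depends only on $d,\lambda,\delta,M$. If $D^2v(0)=I$, then $A_0=\rho(0)$ and $A_1$ is given by~\eqref{eq:classical}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:laplace}}

\paragraph{Rescaling.}
The integral over $Y\setminus B$ is at most $(2\pi\eps)^{-d/2}e^{-\lambda\delta^2/(2\eps)}N$ in absolute value, which is at most $C\eps^2N$ for all $\eps>0$. For $s\in\R$ and $z\in\R^d$ with $|sz|<\delta$, put
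\[
w(s,z)=\int_0^1(1-t)\,D^2v(tsz)[z,z]\,dt,\qquad F(s,z)=e^{-w(s,z)}\rho(sz),
\]
and put $F(s,z)=0$ if $|sz|\ge\delta$. Since $v$ and $Dv$ vanish at $0$, we have $w(s,z)=v(sz)/s^2$ for $s\ne0$. The substitution $y=\sqrt\eps\,z$ turns the integral over $B$ into
\[
(2\pi)^{-d/2}\int_{\R^d}F(\sqrt\eps,z)\,dz .
\]

\paragraph{Taylor expansion in $s$.}
On $\{|sz|<\delta\}$ we have $w\ge\frac\lambda2|z|^2$, and $|\partial_s^kw|\le C|z|^{k+2}$ for $1\le k\le4$. For fixed $z$, the function $F(\cdot,z)$ is $C^3$ there with locally Lipschitz third derivative, and the product and chain rules give
\begin{equation}\label{eq:F}
|\partial_s^kF(s,z)|\le CN(1+|z|)^{3k}e^{-\lambda|z|^2/2},\qquad 0\le k\le4,
\end{equation}
for almost every $s$ when $k=4$. Let $F_k(z)=\partial_s^kF(0,z)/k!$. Then for all $s>0$ and all $z\in\R^d$,
\begin{equation}\label{eq:taylor}
\Big|F(s,z)-\sum_{k=0}^3s^kF_k(z)\Big|\le CNs^4(1+|z|)^{12}e^{-\lambda|z|^2/2}.
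\end{equation}
If $s|z|<\delta$, this is Taylor's formula with integral remainder. If $s|z|\ge\delta$, then $F(s,z)=0$, and each term of the sum is bounded using~\eqref{eq:F} and $s^k\le s^4(|z|/\delta)^{4-k}$.

Since $F(-s,-z)=F(s,z)$, the functions $F_1$ and $F_3$ are odd and have integral zero. Integrating~\eqref{eq:taylor} with $s=\sqrt\eps$ proves the expansion, with
\[
A_0=(2\pi)^{-d/2}\int_{\R^d}F_0\,dz,\qquad A_1=(2\pi)^{-d/2}\int_{\R^d}F_2\,dz .
\]
The bound on $A_0$ and $A_1$ follows from~\eqref{eq:F}.

\paragraph{Gaussian moments.}
Suppose that $D^2v(0)=I$, and let $P_k(z)=D^kv(0)[z,\dots,z]$. Then $w=\frac12|z|^2+\frac s6P_3+\frac{s^2}{24}P_4+O(s^3)$. Hence $A_0=\rho(0)$ and
\[
A_1=\mathbb E\Big[\frac12\rho_{ij}z^iz^j-\frac16\rho_kz^kP_3+\rho\Big(\frac1{72}P_3^2-\frac1{24}P_4\Big)\Big],
\]
where $z$ is a standard Gaussian vector. The expectation of a product of coordinates of $z$ is the sum, over all pairings of the factors, of the corresponding products of Kronecker symbols~\cite{Iss}. Of the $15$ pairings for $P_3^2$, six match each index of one copy of $P_3$ with an index of the other, and nine contain one pair inside each copy. Thus $\mathbb E[z^iz^j]=\delta_{ij}$ and
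\[
\mathbb E[z^kP_3]=3v_{iik},\qquad \mathbb E[P_4]=3v_{iijj},\qquad
\mathbb E[P_3^2]=9v_{iik}v_{jjk}+6v_{ijk}v_{ijk},
\]
which gives~\eqref{eq:classical}.\qed

\section{Examples}\label{sec:examples}

In both examples $d=1$, $Y=\R$ and $f(x,y)=\theta(y)$ with $\theta\in C_c^\infty(\R)$.

\subsection{The quadratic cost on an interval}\label{sec:sign}

Take $X=(\alpha,\beta)$ bounded and $u=\frac12(x-y)^2$, so that $\mt=1$. The integral in $y$ is a Gaussian convolution, and the left-hand side of~\eqref{eq:main} equals
\[
\int_\alpha^\beta\theta\,dx+\frac\eps2\big(\theta'(\beta)-\theta'(\alpha)\big)+O(\eps^2).
\]
The metric $\gt$ is constant, $\Sigma$ is a segment and $\Deltat f=0$, so $\calG f=0$. Moreover $\nabla f=K\nabla^N\!f=\theta'\,t_1$. Hence $W_f=\frac12\theta'\,t_1$, and the boundary term in~\eqref{eq:stokes} gives the correct coefficient of $\eps$. With the opposite sign of $K$ it would vanish for every $\theta$.

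\subsection{A boundary at infinity}

Take $X=\R$ and $u=\frac12(y-\arctan x)^2$, so that $r=\theta(y)/(1+x^2)$. The hypotheses of Theorem~\ref{thm:main} hold and $X$ has no boundary. The coordinate $\arctan x$ transforms this example into the previous one on $(-\frac\pi2,\frac\pi2)$. So $\calG f=0$, while the coefficient of $\eps$ is $\frac12\big(\theta'(\frac\pi2)-\theta'(-\frac\pi2)\big)$. For unbounded $X$, the boundary term must therefore include the flux of $W_f$ at infinity, as in Remark~\ref{rem:boundary}. Formula~\eqref{eq:main} accounts for it automatically.

\end{document}
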